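\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Iw}{\mathrm{Iw}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{definition}{Definition}[subsection]
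\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Horospheres and universal norms]{Horospheres and universal norms\\ in Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loeffler showed that an open orbit with small stabiliser on a flag variety gives rise to a norm-compatible family of cohomology classes. We replace this sufficient condition by a necessary and sufficient one, which applies to every special cycle: the cycle is a universal norm in all cohomology theories if and only if its sum over each horosphere is divisible by the order of the stabiliser of that horosphere. For unramified spherical pairs, we deduce that every Borel-ordinary special cycle extends to an Iwasawa class after multiplication by an explicit Euler factor, and that this factor is optimal. We also classify the natural norm-compatible families, and exhibit one for which the small-stabiliser condition fails.
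\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $y$ be the Heegner point of conductor $1$ on an elliptic curve, and let $p$ be a good ordinary prime which splits as $\mathfrak p\bar{\mathfrak p}$ in the imaginary quadratic field. The Heegner points of $p$-power conductor give a norm-compatible family in the anticyclotomic tower. Its bottom term is not $y$, but
\begin{equation}\label{eq:heegner}
 (1-\alpha^{-1}\sigma_{\mathfrak p})(1-\alpha^{-1}\sigma_{\bar{\mathfrak p}})\,y,
\end{equation}
where $\alpha$ is the unit root and $\sigma_{\mathfrak p},\sigma_{\bar{\mathfrak p}}$ are Frobenius elements \cite{BD}. So in this example we know both that a family exists, and how to modify the class we started with so that it belongs to one.

Loeffler \cite{Loe} found a general explanation of the first fact. Let $H\subseteq G$ be unramified reductive groups over $\Qp$, let $Q_H^0$ be a mirabolic subgroup of $H$ (for instance $H$ itself), and let $Q=LN$ be a parabolic of $G$ with opposite $\bar Q=L\bar N$. Suppose that $u\in G(\Zp)$ satisfies, over $\Zp$, the conditions
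\begin{enumerate}[(A)]
 \item the $Q_H^0$-orbit of $u$ in $G/\bar Q$ is open;
 \item $u^{-1}Q_H^0u\cap\bar Q\subseteq\bar NL^0$, for a given normal subgroup $L^0$ of $L$.
\end{enumerate}
His main theorem \cite[Theorem 4.5.4]{Loe} attaches to each Iwasawa class for $Q_H^0(\Zp)$ a compatible system of finite-slope classes for $G$, in a tower with group $L(\Zp)/L^0(\Zp)$. For special cycles on Shimura varieties, this gives Iwasawa cohomology classes over abelian extensions of the reflex field \cite[Theorem 1.2.1]{Loe}.

The theorem produces one family for each $u$. It does not say whether a \emph{given} cycle, such as the Shimura variety of $H$ itself, lies in a family. Nor does it say whether there are other families, or whether the hypotheses are needed. These are the questions we answer.

\subsection{Results of the paper}

Let $H\subseteq G$ be the $\Qp$-points of any connected reductive groups, let $Q$ be any parabolic, and put $X=H\backslash G$. Special cycles of level $U$ are indexed by compactly supported functions $\phi\colon X/U\to\Zp$. We write $z(\phi)\in M(U)$ for their classes in a cohomology theory $M$.

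Fix a tower of levels $V_0\supseteq V_1\supseteq\cdots$ as in \S\ref{sect:levels}, and put $L_r=V_r\cap L$ and $\Gamma=L_0/\bigcap L_r$. By a \emph{horosphere} we mean a free orbit $y=x\bar N$ in $X$. We set
\[
 R\phi(y)=\sum_{\bar n\in\bar N/(\bar N\cap V_0)}\phi(x\bar n).
\]
Let $\Gamma_y$ be the image in $\Gamma$ of the stabiliser of $y$ in $L_0$. Put $m(y)=|\Gamma_y|$ if this is finite, and $m(y)=0$ otherwise.

\begin{theorem}\label{thm:A}
 For $\phi$ of level $V_0$, the following are equivalent:
 \begin{itemize}
  \item in every cohomology theory, the finite-slope part of $z(\phi)$ is a norm from every level $V_r$;
  \item $R\phi(y)\in m(y)\Zp$ for every horosphere $y$.
 \end{itemize}
 If these hold and the $M(V_r)$ are finitely generated over $\Zp$, then the $Q$-ordinary projection of $z(\phi)$ is the bottom term of a norm-compatible family of ordinary projections of special cycles.
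\end{theorem}

Neither (A) nor (B) is assumed. When they do hold, the functions used in \cite{Loe} satisfy the criterion (Remark \ref{rmk:loeffler}). To obtain Iwasawa classes over extensions of the reflex field, one applies the theorem to $G\times C$, where $C$ is the maximal torus quotient of $H$; see \S\ref{sect:levels}.

The criterion yields a general form of \eqref{eq:heegner}. We write $\cT_\theta$ for the Hecke operator attached to a cocharacter $\theta$.

\begin{theorem}\label{thm:B}
 Suppose that $G$ is unramified, $Q$ is a Borel subgroup, $L_0$ is maximal compact, and \textup{(A)} and \textup{(B)} hold over $\Qp$ with $Q_H^0=H$. Suppose also that horospheres exist (otherwise all special cycles have ordinary projection zero). Put
 \[ \cE=\prod_{\theta\in\Theta}(1-\cT_\theta), \]
 where $\Theta$ is the finite set of cocharacters read off from the non-open orbits in Definition \ref{def:Theta}.

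 Then $\cE\phi$ satisfies the conditions of Theorem \ref{thm:A} for every $\phi$. If $\phi_0$ is the function indexing the untranslated cycle of hyperspecial level, then a polynomial $F$ in the $\cT_\theta$ makes $F\phi_0$ satisfy these conditions if and only if $\cE$ divides $F$. Here cocharacters are taken modulo those of the generic stabiliser.
\end{theorem}

For the diagonal cycles on $U(n)\times U(n+1)$ at a split prime, $\cE$ has $2n$ factors, which we list in \S\ref{sect:GGP}. Our last result concerns uniqueness and the converse. We call a construction \emph{natural} if it commutes with morphisms of cohomology theories.

\begin{theorem}\label{thm:C}\
 \begin{enumerate}[\upshape(i)]
  \item Let $P\subset G$ be a compact subgroup, such as $Q_H^0(\Zp)$. The natural maps $M_{\Iw}(P)\to\varprojlim_rM(V_r)^{\fs}$ are classified by $\varprojlim_rC_c^\infty(P\backslash G/\bar NL_r,\Zp)$. A non-zero one exists if and only if the Lie algebra form of \textup{(B)} holds for generic $u$.
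  \item In the setting of Theorem \ref{thm:B}, take the largest tower allowed by \textup{(B)}. Then the natural ordinary families of cycles form a free module over a completed Hecke algebra, with one generator for each open $\bar Q$-orbit in $X$.
  \item For cycles, \textup{(B)} is not necessary. For $\SO_2\times\SO_3\subset\SO_5$ there is a parabolic $Q$ for which the generic stabiliser surjects onto $C$, and yet there is a non-zero natural $Q$-ordinary family in the tower attached to $C$.
 \end{enumerate}
\end{theorem}

The necessity statements concern relations valid in all cohomology theories; a particular Shimura variety may satisfy more. In the setting of Theorem \ref{thm:B} they remain true if we allow only theories with finite cohomology groups (Proposition \ref{prop:finite}). We do not prove that any class in \'etale cohomology is non-zero, and we do not estimate denominators in positive slope.

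\subsection{Earlier work}

Loeffler's classes are interpolated in the weight in \cite{LRZ}, and in finite-slope families in \cite{Roc}, in both cases under (A) and a form of (B). Other vertical relations for special cycles are proved in \cite{BBJ,Zha}. Liu and Sun \cite{LS} construct $p$-adic $L$-functions under Lie algebra forms of (A) and (B), and compute the factors at $p$ and the exceptional zeros for three families of groups.

The use of integral functions on $X$ to index cycles comes from work on horizontal norm relations \cite{CFL,Gro}. So does the observation that being a trace at a fixed level is a divisibility condition (Lemma \ref{lem:finitegroup}; compare \cite{CFL,Sha}). Lemma \ref{lem:jacquet} is an integral form of a standard argument of Jacquet and Casselman, compare \cite{Eme}. In characteristic zero, sums over horospheres were used to describe Jacquet modules of spherical varieties by Sakellaridis \cite{Sak}, following the method of Bernstein and Zelevinsky \cite{BZ}. The vanishing of the non-free orbits modulo $p^n$ is parallel to the computations with Bruhat filtrations in \cite{Hau,Hey}. Our main new ingredient is Proposition \ref{prop:main}, which shows that traces in the finite-slope part can be detected one horosphere at a time.

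\section{Formalism of special classes}

Let $\bG$ be a connected reductive group over $\Qp$. Bold letters denote algebraic groups and varieties over $\Qp$, and the corresponding plain letters for groups denote their $\Qp$-points.

\subsection{Cohomology functors}

A \emph{cohomology functor} $M$ assigns a $\Zp$-module $M(U)$ to each open compact subgroup $U\subset G$. It has conjugation maps $g\colon M(U)\to M(gUg^{-1})$, trivial for $g\in U$, and pullbacks $\pr^\star$ and pushforwards $\pr_\star$ for inclusions $U'\subseteq U$. These are required to be transitive, to be compatible with conjugation, and to satisfy Mackey's double coset formula and the \emph{degree axiom} $\pr_\star\pr^\star=[U:U']$.

Thus $M$ is a Cartesian cohomology functor in the sense of \cite[\S2.1]{Loe} which also satisfies the degree axiom. The Betti and \'etale functors of \cite[\S3]{Loe} satisfy it, since their degeneracy maps are coverings of degree $[U:U']$. For a compact subgroup $P$ we put $M_{\Iw}(P)=\varprojlim_{U\supseteq P}M(U)$.

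\subsection{Function spaces}\label{sect:spaces}

We work with a right $G$-space $X$ of one of two kinds.
\begin{itemize}
 \item \emph{Algebraic type}: $X$ is an open and closed $G$-stable subset of $\bX(\Qp)$, for a smooth, geometrically connected, quasi-affine $\bG$-variety $\bX$. This includes $H\backslash G$ for $\mathbf H$ reductive.
 \item \emph{Compact type}: $X=P\backslash G$ for a compact subgroup $P$.
\end{itemize}
The group $G$ acts on $C_c^\infty(X,\Zp)$ by $(g\phi)(x)=\phi(xg)$. We obtain a cohomology functor $\cS_X(U)=C_c^\infty(X,\Zp)^U$, whose pushforwards are the traces $\Tr_{U/U'}=\sum_{g\in U/U'}g$. A \emph{system of special classes} in $M$ is a morphism $z\colon\cS_X\to M$. In the introduction, ``cohomology theory'' meant such a pair $(M,z)$. The pair $(\cS_X,\mathrm{id})$ is the initial one.

For an embedding of Shimura varieties as in \cite[\S3.4]{Loe}, take $X=H\backslash G$. Define $z(\one_{HgU})$ by pushing forward the unit class from level $H\cap gUg^{-1}$ to level $gUg^{-1}$, and conjugating by $g^{-1}$. This commutes with pullbacks by the Cartesian property. It commutes with pushforwards by the degree axiom for $H$, because
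\[ \Tr_{U/U'}\one_{HgU'}=[H\cap gUg^{-1}:H\cap gU'g^{-1}]\,\one_{HgU}. \]
Spaces of compact type account for pushforwards of Eisenstein classes, by the next lemma.

\begin{lemma}\label{lem:yoneda}
 For $P$ compact, $\Hom(\cS_{P\backslash G},M)=M_{\Iw}(P)$.
\end{lemma}

\begin{proof}
 Suppose first that $P$ is open. Then $\one_{PgU}=g^{-1}\pr_\star\pr^\star\one_P$, the intermediate level being $P\cap gUg^{-1}$. So a morphism is determined by the image of $\one_P$ in $M(P)$. The two compatibilities just checked for cycles show that any image is allowed.

 In general, $\cS_{P\backslash G}$ is the union of the $\cS_{K\backslash G}$ over open compact $K\supseteq P$. For $K'\subseteq K$ we have $\one_K=\Tr_{K/K'}\one_{K'}$, and the result follows.
\end{proof}

\subsection{Level groups}\label{sect:levels}

Fix opposite parabolics $Q=LN$ and $\bar Q=L\bar N$. Let $Z$ be the centre of $L$, and let $\tau\in Z$ be the value at $p$ of a cocharacter which is strictly dominant for $Q$.

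We consider open compact subgroups with an Iwahori decomposition $V=\bar N_VL_VN_V$, where $N_V=N\cap V$ and so on. Call $t\in Z$ \emph{positive} for $V$ if $tN_Vt^{-1}\subseteq N_V$ and $t^{-1}\bar N_Vt\subseteq\bar N_V$. We always assume that $\tau$ is positive.

For positive $t$, let $\cT_t=\pr_\star\circ\,t^{-1}\circ\pr^\star$ be the endomorphism of $M(V)$ defined through the level $V\cap tVt^{-1}$. Mackey's formula gives $\cT_t\cT_{t'}=\cT_{tt'}$. As in \cite{Loe} we put $\cT=\cT_\tau$, and we define
\[ M(V)^{\fs}=M(V)[\cT^{-1}],\qquad M(V)^{\ord}=\varprojlim_nM(V)^{\fs}/p^n. \]
For any $t\in Z$, both $\tau^kt$ and $\tau^kt^{-1}$ are positive for large $k$. Hence $t\mapsto\cT_t$ extends to an action of $Z$ on these two modules. If $M(V)$ is finitely generated, then $M(V)^{\ord}=eM(V)$, where $e=\lim\cT^{k!}$.

\begin{definition}
 A \emph{tower} is a decreasing sequence $(V_r)_{r\ge0}$ of such groups, with $N_{V_r}$ independent of $r$ and $L_r=L_{V_r}$ normal in $L_0$. We put $L^0=\bigcap L_r$ and $\Gamma=L_0/L^0$.
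\end{definition}

We fix a tower from now on. If $t$ is positive for $V_r$ and $V_{r+1}$, then $V_r=V_{r+1}(V_r\cap tV_rt^{-1})$, so Mackey's formula shows that $\cT_t$ commutes with the pushforward. An element of $M(V_0)^{\fs}$ is a \emph{universal norm} if it lies in the image of $M(V_r)^{\fs}$ for every $r$.

The levels of \cite[\S4.4]{Loe} form a tower, after shifting the index. So do the levels $J\times C_r$ in $G\times C$ used in \cite[\S4.6]{Loe}, where $J$ is parahoric and $H$ is embedded as a graph. For the latter, the \'etale cohomology groups of the $S$-integral models are finitely generated. Their inverse limit is the Iwasawa cohomology group which occurs in the proof of \cite[Theorem 1.2.1]{Loe}.

\section{The horospherical transform}

In this section $A$ denotes $\Zp$ or $\ZZ/p^n$, and $X'$ denotes a locally closed $\bar N$-stable subset of $X$.

\subsection{An integral Jacquet module}

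Define
\[ \cJ(X',A)=\varinjlim_{\fN}C_c^\infty(X',A)^{\fN}, \]
where $\fN$ runs over the open compact subgroups of $\bar N$ and the transition maps are the traces to larger subgroups. Write $j_\fN$ for the canonical maps, and put $\cJ=\cJ(X,\Zp)$.

If $q\in\bar Q$ preserves $X'$, it acts by $q\,j_\fN(\phi)=j_{q\fN q^{-1}}(q\phi)$, and $\bar N$ acts trivially. Let $K\subset L$ be an open compact subgroup preserving $X'$. The $\fN$ normalised by $K$ are cofinal, and each function has a finite $K$-orbit, so
\[ \cJ(X',A)^K=\varinjlim_{\fN}C_c^\infty(X'/\fN K,A). \]
It follows that $\cJ(X',\Zp)^K/p^n=\cJ(X',\ZZ/p^n)^K$. It also follows that each closed $\bar NK$-stable subset $X''\subseteq X'$ gives an exact sequence
\begin{equation}\label{eq:exact}
 0\to\cJ(X'\smallsetminus X'',A)^K\to\cJ(X',A)^K\to\cJ(X'',A)^K\to0.
\end{equation}

\begin{lemma}\label{lem:jacquet}
 The map $j_V=j_{\bar N_V}$ induces an isomorphism $\cS_X(V)^{\fs}\cong\cJ^{L_V}$. Under it, $\cT_t$ becomes $t^{-1}$, and the pushforward from $V_s$ to $V_r$ becomes $\Tr_{L_r/L_s}$.
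\end{lemma}

\begin{proof}
 For positive $t$ we have $V\cap t^{-1}Vt=(t^{-1}\bar N_Vt)L_VN_V$. Hence
 \[ \cT_t\phi=\Tr_{\bar N_V/t^{-1}\bar N_Vt}(t^{-1}\phi),\qquad j_V(\cT_t\phi)=t^{-1}j_V(\phi). \]
 The groups $\tau^k\bar N_V\tau^{-k}$ exhaust $\bar N$, and the trace of $\phi$ to the $k$-th of them is $\tau^k\cT^k\phi$. This proves injectivity.

 Let $w\in\cJ^{L_V}$. For large $k$ we have $\tau^{-k}w=j_{\bar N_V}(\psi)$ with $\psi$ fixed by $\bar N_VL_V$. For large $l$, the function $\psi$ is also fixed by $\tau^lN_V\tau^{-l}$, so $\tau^{-l}\psi$ is fixed by $V\cap\tau^{-l}V\tau^l$. Its trace to $V$ maps to $\tau^{-k-l}w$. This proves surjectivity.

 Finally, $V_r/V_s=\bar N_{V_r}L_r/\bar N_{V_s}L_s$. Factoring the trace through $\bar N_{V_r}L_s$ gives the last assertion.
\end{proof}

\subsection{Orbits of the unipotent radical}\label{sect:orbits}

We need two properties of the action of $\bar N$ on $X$.
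\begin{enumerate}[(a)]
 \item The orbits are closed. In particular, $x\bar N$ is homeomorphic to $\bar N_x\backslash\bar N$.
 \item There are closed $\bar N$-stable subsets $\emptyset=X_0\subseteq\dots\subseteq X_h=X$, and continuous maps $q_i$ from $X_i\smallsetminus X_{i-1}$ to Hausdorff spaces, whose non-empty fibres are single orbits.
\end{enumerate}
For compact type the action is proper, and both are clear.

For algebraic type we use two theorems of Rosenlicht \cite{Ros1,Ros2}. Orbits of a unipotent group on a quasi-affine variety are closed; and any action on a variety has a geometric quotient on a dense invariant open subset, defined over the ground field. Unipotent groups over $\Qp$ have trivial $H^1$, so the rational points of a geometric orbit form at most one $\bar N$-orbit. This gives (a), and (b) follows by Noetherian induction.

\begin{lemma}\label{lem:compact}
 Let $Z_0,Z_1,\dots$ be compact subsets of $X$ with $Z_{k+1}\subseteq Z_k\bar N$. If each $\bar N$-orbit meets only finitely many $Z_k$, then $Z_k=\emptyset$ for large $k$.
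\end{lemma}

\begin{proof}
 Suppose inductively that $Z_k\cap X_{i-1}=\emptyset$ for $k\ge k_0$. The sets $q_i(Z_k\cap X_i)$, for $k\ge k_0$, are decreasing compact subsets of a Hausdorff space, and their intersection is empty. So they are eventually empty.
\end{proof}

\subsection{The transform}

Let $X^\circ$ be the set of $x\in X$ with $\bar N_x$ compact. For compact type, $X^\circ=X$. For algebraic type, $X^\circ$ is the open set where $\bar N$ acts freely. A \emph{horosphere} is an element of the set $Y=X^\circ/\bar N$, on which $L$ acts. The stabiliser of $y=x\bar N$ is the image of $\bar Q_x$ in $L$. We define $\Gamma_y$ and $m(y)$ as in the introduction.

For $w=j_\fN(\phi)\in\cJ(X',A)$ and a horosphere $y=x\bar N\subseteq X'$, put
\[ Rw(y)=\sum_{\bar n\in\bar N/\fN}\phi(x\bar n). \]
The sum is finite by (a), and depends only on $w$ and $y$. We have $R(\ell w)(y)=Rw(y\ell)$ for $\ell\in L$ preserving $X'$. Note that $Y$ need not be Hausdorff, and $Rw$ need not be continuous.

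\begin{lemma}\label{lem:orbit}
 Let $A=\ZZ/p^n$, and let $\fN_0\subseteq\fN_1\subseteq\cdots$ be open compact subgroups exhausting $\bar N$. Let $w=j_{\fN_0}(\phi)$ and $\phi_k=\Tr_{\fN_k/\fN_0}\phi$. Fix $x\in X'$. For large $k$, the restriction of $\phi_k$ to $x\bar N$ is $Rw(x\bar N)\one_{x\fN_k}$ if $x\in X^\circ$, and is zero otherwise.
\end{lemma}

\begin{proof}
 By (a), $x\bar N\cap\supp\phi\subseteq x\fN_k$ for large $k$. The restriction is then $c_k\one_{x\fN_k}$, with $c_k=\phi_k(x)$. If $\bar N_x$ is compact, it lies in $\fN_k$ for large $k$, and $c_k=Rw(x\bar N)$.

 In general, counting the $\bar n\in\fN_{k+1}/\fN_k$ with $x\bar n\in x\fN_k$ gives
 \[ c_{k+1}=[\bar N_x\cap\fN_{k+1}:\bar N_x\cap\fN_k]\,c_k. \]
 These indices are powers of $p$. If $\bar N_x$ is not compact, infinitely many of them exceed $1$, so $c_k$ is eventually zero.
\end{proof}

\begin{proposition}\label{prop:inj}\
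 \begin{enumerate}[\upshape(i)]
  \item The map $R$ is injective on $\cJ(X',\ZZ/p^n)$.
  \item If $\bar N$ acts properly on $X'$, then $R$ identifies $\cJ(X',A)$ with $C_c^\infty(X'/\bar N,A)$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 For (i), suppose $Rw=0$. By Lemma \ref{lem:orbit}, we can apply Lemma \ref{lem:compact} to $Z_k=\supp\phi_k$. So $\phi_k=0$ for large $k$, and $w=0$.

 For (ii), let $\Omega\subseteq X'$ be open and compact. Choose $\fN$ containing every $\bar n$ with $\Omega\bar n\cap\Omega\ne\emptyset$. Then $\Omega\fN/\fN\to X'/\bar N$ is an open embedding. On functions supported in $\Omega\fN$, the map $Rj_\fN$ is extension by zero along this embedding. Letting $\Omega$ and $\fN$ grow gives the result.
\end{proof}

Part (ii) applies to all of $X$ in the compact-type case. It also applies to a single orbit $X'=x\bar Q$ with $x\in X^\circ$: such an orbit is locally closed, and $\bar N$ acts properly on it because $\bar Q_x\to L$ is proper. Part (i) shows that $\cS_X(V)^{\ord}=0$ if there are no horospheres.

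\section{The norm criterion}

\subsection{Finite level}

\begin{lemma}\label{lem:finitegroup}
 Let a finite group $\Delta$ act on a locally profinite space $W$, and let $f\in C_c^\infty(W,A)^\Delta$. The set $Z(f)=\{v\in W: f(v)\notin|\Delta_v|A\}$ is compact. It is empty if and only if $f\in\Tr_\Delta C_c^\infty(W,A)$.
\end{lemma}

\begin{proof}
 A trace clearly has $Z(f)=\emptyset$. Each $v$ has a $\Delta_v$-stable open compact neighbourhood $D$ on which $f$ is constant, with $D\delta\cap D=\emptyset$ for $\delta\notin\Delta_v$. Stabilisers of points of $D$ lie in $\Delta_v$. So $Z(f)$ is closed, and it is contained in $\supp f$.

 We have $\Tr_\Delta\one_D=|\Delta_v|\one_{D\Delta}$. Thus if $v\notin Z(f)$, then $f\one_{D'}$ is a trace for every $\Delta$-stable open compact $D'\subseteq D\Delta$. If $Z(f)$ is empty, $\supp f$ is a finite disjoint union of such sets $D'$.
\end{proof}

\begin{proposition}\label{prop:main}
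 Let $K'\trianglelefteq K$ be open compact subgroups of $L$, and put $\Delta=K/K'$. Let $X'\subseteq X$ be locally closed and $\bar NK$-stable. For a horosphere $y$, let $\Delta_y$ be the image in $\Delta$ of its stabiliser in $K$.

 Then $w\in\cJ(X',A)^K$ lies in $\Tr_\Delta\cJ(X',A)^{K'}$ if and only if $Rw(y)\in|\Delta_y|A$ for every horosphere $y\subseteq X'$.
\end{proposition}

\begin{proof}
 If $w=\Tr_\Delta w'$, then $Rw(y)=\sum_{\delta\in\Delta}Rw'(y\delta)$, and the summand is constant on cosets $\Delta_y\delta$. So the condition is necessary.

 Every multiple of $|\Delta|$ is a trace, so for the converse we may assume $A=\ZZ/p^n$. Use the notation of Lemma \ref{lem:orbit}, with the $\fN_k$ normalised by $K$ and $\phi$ fixed by $K$. Regard $\phi_k$ as a $\Delta$-invariant function on $W_k=X'/\fN_kK'$, and let $Z_k\subseteq X'$ be the preimage of $Z(\phi_k)$. This set is compact and $K$-stable. We check the hypotheses of Lemma \ref{lem:compact}.

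 Suppose $x\in X'$ is not in $Z_k\bar N$. Then $O=x\fN_{k+1}K$ is disjoint from $Z_k$. By Lemma \ref{lem:finitegroup}, $\phi_k|_O=\Tr_\Delta\psi$ for a function $\psi$ on $O/\fN_kK'$. Hence
 \[ \phi_{k+1}|_O=\Tr_\Delta\big(\Tr_{\fN_{k+1}/\fN_k}\psi\big), \]
 and $x\notin Z_{k+1}$. Thus $Z_{k+1}\subseteq Z_k\bar N$.

 Now fix an $\bar N$-orbit $y$ in $X'$, and let $k$ be large. If $y$ is not a horosphere, then $\phi_k$ vanishes on it. If it is, then $\phi_k$ takes only the values $0$ and $Rw(y)$ on it, and the image in $W_k$ of any point of $y$ has stabiliser contained in $\Delta_y$. In both cases $y\cap Z_k=\emptyset$.

 So $Z_k=\emptyset$ for some $k$. Then $\phi_k$ is a trace by Lemma \ref{lem:finitegroup}, and hence so is $w=j_{\fN_k}(\phi_k)$.
\end{proof}

\subsection{Infinite level}

We identify $\cS_X(V_r)^{\fs}$ with $\cJ^{L_r}$ by Lemma \ref{lem:jacquet}. The following contains Theorem \ref{thm:A}.

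\begin{theorem}\label{mainthm}
 Let $X$ be of algebraic or compact type. For $w\in\cS_X(V_0)^{\fs}$, the following are equivalent:
 \begin{enumerate}[\upshape(i)]
  \item $z(w)$ is a universal norm for every $M$ and every $z\colon\cS_X\to M$;
  \item $w$ is a universal norm;
  \item $Rw(y)\in m(y)\Zp$ for every horosphere $y$.
 \end{enumerate}
 If these hold and the $M(V_r)$ are finitely generated, then $ez(w)$ lifts to
 \[ \varprojlim_r\,ez(\cS_X(V_r))\subseteq\varprojlim_reM(V_r). \]
\end{theorem}

\begin{proof}
 Conditions (i) and (ii) are equivalent since we may take $z=\mathrm{id}$. By Proposition \ref{prop:main}, (ii) says that $Rw(y)$ is divisible by the order of the image of $\Gamma_y$ in $L_0/L_r$, for all $y$ and $r$. If $\Gamma_y$ is finite, these orders divide $|\Gamma_y|$ and are eventually equal to it. If it is infinite, they tend to $0$ in $\Zp$, since $\Gamma_y$ has an open pro-$p$ subgroup. So (ii) is equivalent to (iii).

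 For the last assertion, the preimages of $ez(w)$ in the modules $ez(\cS_X(V_r))$ form an inverse system of non-empty compact sets.
\end{proof}

The lift just obtained may depend on $M$. It can often be chosen naturally. Call $x\in X$ \emph{good} if $x\in X^\circ$ and $\Gamma_{x\bar N}$ is finite. For $x\in X^\circ$ this means that $\operatorname{Lie}\bar Q_x\subseteq\operatorname{Lie}(\bar NL^0)$. Let $X^g$ be the interior of the set of good points; it is stable under $\bar NL_0$.

\begin{proposition}\label{prop:lift}
 Let $w\in\cS_X(V_0)^{\fs}$ be a universal norm such that $Rw$ vanishes outside $X^g$. Then $w$ lifts to $\varprojlim_r\cS_X(V_r)^{\fs}$. The vanishing is automatic if $X$ is of compact type, or if $Q$ is a Borel subgroup.
\end{proposition}

\begin{proof}
 After omitting finitely many levels, we may assume that $L_1/L^0$ is torsion-free. Then for $r\ge1$ the condition of Proposition \ref{prop:main} for $L_r/L_{r+1}$ is empty at good points. So it suffices to prove the following: if $w\in\cJ^{L_r}$ is a trace from $\cJ^{L_{r+1}}$, and $Rw$ vanishes outside $X^g$, then $w$ is the trace of an element whose transform also vanishes outside $X^g$.

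 Put $d=[L_r:L_{r+1}]$. By Proposition \ref{prop:inj}(i), the image of $w$ in $\cJ(X\smallsetminus X^g,\Zp)^{L_r}$ is divisible by $d$. By \eqref{eq:exact} we can write $w=dw_1+w_2$, with $w_1\in\cJ^{L_r}$ and $w_2\in\cJ(X^g,\Zp)^{L_r}$. Then $Rw_1$ vanishes outside $X^g$. Proposition \ref{prop:main} for $X'=X^g$ gives $w_2=\Tr w_3$ with $w_3\in\cJ(X^g,\Zp)^{L_{r+1}}$. The element $w_1+w_3$ is as required.

 By Theorem \ref{mainthm}, $Rw$ vanishes at horospheres which are not good. For compact type, $Rw$ is locally constant, so it vanishes outside $X^g$.

 Suppose finally that $X$ is of algebraic type and $L$ is a torus. We show that the good points form an open set. On the open subvariety of $\bX$ where $\bar{\mathbf N}$ acts freely, the image $\mathfrak l_x$ of $\operatorname{Lie}\bar{\mathbf Q}_x$ in $\mathfrak l=\operatorname{Lie}\mathbf L$ is the kernel at $x$ of a map of vector bundles $\mathfrak l\to T\bX/\operatorname{Lie}\bar{\mathbf N}$. So as $x$ runs over the $\overline{\QQ}_p$-points, the $\mathfrak l_x$ form a constructible subset of a union of Grassmannians. They are Lie algebras of subtori, so this set is countable, and hence finite. For each member $\mathfrak s$ of it, the condition $\mathfrak s\subseteq\mathfrak l_x$ is closed. Therefore the condition $\mathfrak l_x\not\subseteq\operatorname{Lie}L^0$ is closed in $X^\circ$.
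\end{proof}

We can now say which central Hecke operators turn all special classes into universal norms. Let $\Zp[Z]$ act through $t\mapsto\cT_t$, and put $Z_y=\{t\in Z:yt\in yL_0\}$.

\begin{corollary}
 Let $F\in\Zp[Z]$. Then $Fw$ is a universal norm for every $w\in\cS_X(V_0)^{\fs}$ if and only if, for every horosphere $y$, the image of $F$ in $\Zp[Z/Z_y]$ is divisible by $m(y)$.
\end{corollary}

\begin{proof}
 The function $t\mapsto Rw(yt)$ is $Z_y$-invariant, so the condition is sufficient by Theorem \ref{mainthm}. Conversely, let $y=x\bar N$. Apply Proposition \ref{prop:inj}(ii) to $x\bar Q$, and use \eqref{eq:exact} to pass to its closure and then to $X$. This gives $w\in\cJ^{L_0}$ whose transform restricts to $\one_{yL_0}$ on $yL$. The values $R(Fw)(yt)$ are the coefficients of $F$ in $\Zp[Z/Z_y]$, and $m(yt)=m(y)$.
\end{proof}

\subsection{Natural maps}

The next result is Theorem \ref{thm:C}(i). We write $\mathfrak p$, $\bar{\mathfrak q}$, $\bar{\mathfrak n}$, $\mathfrak l^0$ for the Lie algebras of $P$, $\bar Q$, $\bar N$, $L^0$.

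\begin{theorem}\label{thm:natural}
 Let $P\subset G$ be a compact subgroup. The maps $M_{\Iw}(P)\to\varprojlim_rM(V_r)^{\fs}$ which are natural in $M$ correspond bijectively to the elements of
 \[ \varprojlim_rC_c^\infty(P\backslash G/\bar N,\Zp)^{L_r}, \]
 the limit being taken along the traces. This module is non-zero if and only if
 \begin{equation}\label{eq:generic}
  \operatorname{Ad}(u)^{-1}\mathfrak p\cap\bar{\mathfrak q}\subseteq\bar{\mathfrak n}+\mathfrak l^0
 \end{equation}
 for all $u$ in a non-empty Zariski-open subset of $\bG$.
\end{theorem}

\begin{proof}
 By Lemma \ref{lem:yoneda} and Yoneda's lemma, natural maps correspond to elements of $\varprojlim\cS_{P\backslash G}(V_r)^{\fs}$. Lemma \ref{lem:jacquet} and Proposition \ref{prop:inj}(ii) identify this with the displayed module.

 Condition \eqref{eq:generic} is constructible in $u$, and for $u\in G$ it says that $Pu$ is good. Each term of a compatible system is a locally constant function which vanishes away from the good points, by Theorem \ref{mainthm} for a truncated tower. If some term is non-zero, then \eqref{eq:generic} holds on a non-empty open subset of $G$. This is Zariski-dense, so \eqref{eq:generic} holds on a dense Zariski-open set.

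 Conversely, suppose $X^g\ne\emptyset$. Choose a non-empty $L_0$-stable open compact $\Omega\subseteq X^g/\bar N$, and $s$ with $L_s/L^0$ torsion-free. Every finite subgroup of $\Gamma$ embeds in $L_0/L_s$. So $[L_0:L_s]\one_\Omega$ is a universal norm, and it lifts by Proposition \ref{prop:lift}.
\end{proof}

\begin{remark}\label{rmk:loeffler}
 We locate the map of \cite[Theorem 4.5.4]{Loe} in this classification, using the notation and indexing of \cite[\S\S4.4--4.5]{Loe}. Take $P=Q_H^0(\Zp)$, $x=Pu$ and $y=x\bar N$. The class $\xi_{G,r}$ is $z(\tau^{-r}\one_{xU_r})$. So $\cT^{-r}\xi_{G,r}$ comes from $j_{\bar N_0}(\one_{xU_r})$, where $\bar N_0=\bar N(\Zp)$.

 By \cite[Lemma 4.4.1(ii)]{Loe} we have $xU_r=xU_r'=xU_{r+1}L_r$. Iterating and using compactness gives $xU_r=x\bar N_0L_r$. The transform is therefore $c\cdot\one_{yL_r}$, where
 \[ c=[\bar Q_x\cap\bar NL_r:\bar Q_x\cap\bar N_0L_r]. \]
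 Here $c=1$, since $\bar Q_x\subset G(\Zp)$. Thus Loeffler's map is the Dirac measure at $y$.

 The same computation applies to $X=H\backslash G$ and $x=Hu$, provided $x\in X^\circ$, and (B) shows that $c$ is independent of $r$. If $x\notin X^\circ$ the transform is zero, so the ordinary projection of the family vanishes.
\end{remark}

\section{Spherical varieties and Euler factors}

In this section $\bG$ is unramified, $Q=B$ is a Borel subgroup, and $L=T$ is a torus with maximal compact subgroup $L_0$. We assume that $X$ is of algebraic type, that $X^\circ\ne\emptyset$, and that $\bar{\mathbf B}$ has an open orbit on $\bX$. Then $\bar{\mathbf B}$ has finitely many geometric orbits on $\bX$ \cite{Bri}, and $\bar B$ has finitely many orbits on $X$ by the finiteness of local Galois cohomology \cite{BS}.

We write $X_*(-)$ for the group of cocharacters defined over $\Qp$. The map $\lambda\mapsto\lambda(p)$ identifies $X_*(\bT)$ with $T/L_0$, and we put $\cT_\lambda=\cT_{\lambda(p)}$.

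\subsection{Stabilisers}

For $x\in X^\circ$, the stabiliser $\bar{\mathbf B}_x$ maps isomorphically onto a subgroup $\bT_x\subseteq\bT$. The group $\bar{\mathbf N}$ acts freely on the open orbit, and all points of that orbit give the same subgroup $\bT_X$. Put $\Lambda=X_*(\bT)/X_*(\bT_X)$, a free abelian group, and let $\Lambda_x$ be the image of $X_*(\bT_x)$ in it.

\begin{lemma}\label{lem:toric}
 Let $x\in X^\circ$. Then $\bT_x\supseteq\bT_X^\circ$. Moreover there are points $x_1,\dots,x_h\in X^\circ$, with each $\Lambda_{x_i}$ of rank one, such that $\bT_x$ is generated by the tori $\bT_{x_i}^\circ$ and a subgroup of $\bT_X$.
\end{lemma}

\begin{proof}
 Identify $\bar{\mathbf B}_x$ with $\bT_x$. It acts on the normal space $\mathcal N$ to the orbit at $x$, which has dimension $d=\dim\bT_x-\dim\bT_X$. Let $\chi_1,\dots,\chi_d$ be its weights over $\overline{\QQ}_p$.

 We claim that for each $\Qp$-subgroup $\bS\subseteq\bT_x$ there is $x'\in X^\circ$ with $\bT_{x'}\supseteq\bS$, whose orbit has codimension at most $d-\dim\mathcal N^{\bS}$. Since $\bS$ is linearly reductive, the component $\mathbf F$ of $\bX^{\bS}$ through $x$ is smooth, and its tangent space surjects onto $\mathcal N^{\bS}$. Computing the differential of $\mathbf F\times\bar{\mathbf B}\to\bX$ shows that the irreducible set $\mathbf F\bar{\mathbf B}$ has codimension at most $d-\dim\mathcal N^{\bS}$. It is a finite union of orbits, so one orbit is dense in it, and this orbit meets $\mathbf F$ in a dense open set. The rational points of $\mathbf F$ near $x$ are Zariski-dense and lie in $X^\circ$. The claim follows.

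 Apply the claim to $\bS_0=\bigcap_j\ker\chi_j$. It gives $\bS_0\subseteq\bT_X$. Since $\dim\bS_0\ge\dim\bT_x-d=\dim\bT_X$, we have $\bS_0^\circ=\bT_X^\circ$, and the $\chi_j$ form a basis of the character group of $\bT_x/\bS_0$.

 Let $\omega_1,\dots,\omega_h$ be the Galois orbits on this basis, and put $\bS_i=\bigcap_{\chi_j\notin\omega_i}\ker\chi_j$. Then $\bS_i/\bS_0$ is a torus of dimension $|\omega_i|$ and split rank one, and $\bT_x=\bS_0\prod_i\bS_i^\circ$. The claim gives $x_i$ with $\bT_{x_i}\supseteq\bS_i$ and $\dim\bT_{x_i}\le\dim\bT_X+|\omega_i|=\dim\bS_i$. Hence $\bT_{x_i}^\circ=\bS_i^\circ$.
\end{proof}

\subsection{The Euler factor}

Assume now that $L^0=L_0\cap\bT^0(\Qp)$, for an algebraic subgroup $\bT^0$ with $\bT_X\subseteq\bT^0\subseteq\bT$. The first inclusion is condition (B).

\begin{definition}\label{def:Theta}
 Consider the lattices $\Lambda_x$ of rank one, for $x\in X^\circ$ with $\bT_x^\circ\not\subseteq\bT^0$. Let $\Theta\subset\Lambda$ consist of one generator of each such lattice, and put
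 \[ \cE=\prod_{\theta\in\Theta}(1-[\theta])\in\Zp[\Lambda]. \]
\end{definition}

The set $\Theta$ is finite. Its elements are primitive, because $\Lambda/\Lambda_x=X_*(\bT)/X_*(\bT_x)$ is torsion-free. If $\bG$ is split, $\Lambda_x$ has rank one exactly when the orbit of $x$ has codimension one. When $\cE$ acts as an operator, we mean any lift of it to $\Zp[X_*(\bT)]$.

\begin{theorem}\label{thm:euler}
 Let $\phi_0\in\cS_X(V_0)$ take values in $\ZZ_{\ge0}$, and suppose that its support meets every $\bar B$-orbit. For $F\in\Zp[X_*(\bT)]$ the following are equivalent:
 \begin{enumerate}[\upshape(i)]
  \item $F\phi$ lifts to $\varprojlim_r\cS_X(V_r)^{\fs}$ for every $\phi\in\cS_X(V_0)$;
  \item $F\phi_0$ is a universal norm;
  \item the image of $F$ in $\Zp[\Lambda]$ is divisible by $\cE$.
 \end{enumerate}
\end{theorem}

If $X=H\backslash G$ and $K\supseteq V_0$ is hyperspecial, then $\phi_0=\one_{HK}$ satisfies the hypothesis, by the Iwasawa decomposition. So this proves Theorem \ref{thm:B}.

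\begin{proof}
 Assume (iii). Let $y=x\bar N$ be a horosphere, and take $x_i$ as in Lemma \ref{lem:toric}. If all the $\bT_{x_i}^\circ$ lie in $\bT^0$, then so does $\bT_x$, and $m(y)=1$. Otherwise $\Lambda_x$ contains an element of $\Theta$. Then $F$ maps to zero in $\Zp[\Lambda/\Lambda_x]$, so $R(F\phi)(y)=0$. Theorem \ref{mainthm} and Proposition \ref{prop:lift} now give (i). Clearly (i) implies (ii).

 Assume (ii). Let $\theta\in\Theta$ arise from $x$, and put $y=x\bar N$. Define $f(\lambda)=R\phi_0(y\lambda(p))$, a function on $\Lambda'=X_*(\bT)/X_*(\bT_x)=\Lambda/\ZZ\theta$. It is non-zero by the hypotheses on $\phi_0$. Since $m=0$ on $yT$, Theorem \ref{mainthm} shows that $F$, acting by translations, kills $f$.

 We claim that $\supp f$ has a least element for some translation-invariant total order on $\Lambda'$. Work over $\overline{\QQ}_p$, and let $\mathbf D$ be the closure of $x\bar{\mathbf B}$ in $\bX$. Each character of $\bT/\bT_x$ is the weight of a rational $\bar{\mathbf B}$-eigenfunction on $\mathbf D$. As $\mathbf D$ is quasi-affine, the regular denominators of this function form a non-zero representation of $\bar{\mathbf B}$, which contains an eigenvector. So the function is a ratio of regular eigenfunctions.

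 Hence there are non-zero regular eigenfunctions on $\mathbf D$ whose weights $\mu_1,\dots,\mu_l$ give an embedding $\Lambda'\hookrightarrow\ZZ^l$. They do not vanish at $x$, and they are bounded on $\mathbf D(\Qp)\cap\supp\phi_0$. So each $\langle\mu_i,\lambda\rangle$ is bounded below on $\supp f$, and the lexicographic order has the required property.

 By comparing least terms, no non-zero element of $\Zp[\Lambda']$ kills $f$. Thus $1-[\theta]$ divides the image of $F$ in $\Zp[\Lambda]$. The elements $1-[\theta]$ are pairwise non-associate primes of this factorial ring, and (iii) follows.
\end{proof}

\subsection{Uniqueness}

A natural ordinary family is the same thing as an element of $\varprojlim_r\cS_X(V_r)^{\ord}$. The following is Theorem \ref{thm:C}(ii).

\begin{theorem}\label{thm:unique}
 Suppose $\bT^0=\bT_X$. Choose a horosphere $y_i$ in each open $\bar B$-orbit of $X$. Then $\varprojlim_r\cS_X(V_r)^{\ord}$ is a free module over $\varprojlim_{r,n}(\ZZ/p^n)[T/T_XL_r]$. A basis is given by the families $\xi_i$ with transforms $(\one_{y_iL_r})_r$.
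\end{theorem}

\begin{proof}
 A point $x\in X^\circ$ is good if and only if $\dim\bT_x=\dim\bT_X$, that is, if and only if its orbit is open. Let $w\in\cJ(X,\ZZ/p^n)^{L_r}$ be a term of a compatible family. By Proposition \ref{prop:main}, $Rw$ vanishes off the open orbits. By Proposition \ref{prop:inj} and \eqref{eq:exact}, $w$ lies in the submodule
 \[ \cJ(X^g,\ZZ/p^n)^{L_r}\cong\bigoplus_iC_c(y_iT/L_r,\ZZ/p^n). \]
 This is free over $(\ZZ/p^n)[T/T_XL_r]$ on the $\one_{y_iL_r}$. Since $T_X\cap L_r=L^0$, the trace sends $\one_{y_iL_{r+1}}$ to $\one_{y_iL_r}$.
\end{proof}

By Remark \ref{rmk:loeffler}, the $\xi_i$ agree up to normalisation with the families of \cite{Loe}, whenever those are defined. We obtain the following statement about any individual cohomology theory.

\begin{corollary}
 Suppose $\bT^0=\bT_X$ and $M(V_0)$ is finitely generated. For every $\phi\in\cS_X(V_0)$, the class $\cE\cdot ez(\phi)$ lies in the $\Zp[T]$-span of the bottom terms of the families $z(\xi_i)$. In particular, if $\cE\cdot ez(\phi)\ne0$ for some $\phi$, then one of these families has non-zero bottom term.
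\end{corollary}

\begin{proof}
 By Theorems \ref{thm:euler} and \ref{thm:unique}, this holds modulo $p^n$ for every $n$. Submodules of $eM(V_0)$ are closed.
\end{proof}

\subsection{Functors with finite values}

The modules $\cS_X(U)$ are usually not finitely generated over $\Zp$. We check that this is not the source of our obstructions.

\begin{proposition}\label{prop:finite}
 Suppose $w\in\cS_X(V_0)^{\fs}$ is not a norm from level $V_r$. Then there is a morphism $z\colon\cS_X\to M$, with every $M(U)$ finite, such that $ez(w)$ is not a norm from $eM(V_r)$.
\end{proposition}

\begin{proof}
 Let $A=\ZZ/p^n$, where $p^n$ is the $p$-part of $[L_0:L_r]$, and put $\cJ_A=\cJ(X,A)$. The image of $w$ in $\cJ_A^{L_0}$ is not a trace from $\cJ_A^{L_r}$.

 Choose a finitely generated cocompact subgroup $\Xi\subset T$. Filter $X$ by $\bar B$-orbits, and apply \eqref{eq:exact} and Proposition \ref{prop:inj}. This shows that $\cJ_A^K$ is finitely generated over the Noetherian ring $A[\Xi]$, for every open compact $K\subset T$. By Krull's intersection theorem, there is a power $\fa$ of a maximal ideal such that
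 \begin{equation}\label{eq:krull}
  w\notin\Tr\cJ_A^{L_r}+\fa\cJ_A^{L_0}.
 \end{equation}
 The ring $A[\Xi]/\fa$ is finite.

 For $U\subset G$ open and compact, put $U_g=gUg^{-1}$, and let $T(U)$ be the image of $U\cap\bar B$ in $T$. For $\phi\in\cS_X(U)$, put $\rho_g(\phi)=j_{\bar N\cap U_g}(g\phi)\in\cJ_A^{T(U_g)}$. Define
 \[ \mathcal K(U)=\{\phi:\rho_g(\phi)\in\fa\cJ_A^{T(U_g)}\text{ for all }g\in G\}. \]
 The condition at $g$ depends only on $\bar BgU$, and there are finitely many such double cosets. So $\mathcal K(U)$ has finite index.

 We check that $\mathcal K$ is a subfunctor. It is clearly stable under conjugation. A pullback multiplies each $\rho_g$ by an index. For a pushforward from $U'$ to $U$, we may conjugate so that $g=1$, and Mackey's formula gives
 \[ \rho_1(\Tr_{U/U'}\phi)=\sum_{\gamma\in(U\cap\bar B)\backslash U/U'}\Tr_{T(U)/T(U'_\gamma)}\rho_\gamma(\phi). \]

 Take $M=\cS_X/\mathcal K$. Then $\rho_1$ induces a map $eM(V_0)=M(V_0)^{\fs}\to\cJ_A^{L_0}/\fa\cJ_A^{L_0}$ which sends norms to traces. The result follows from \eqref{eq:krull}.
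\end{proof}

\section{Two example cases}

\subsection{Diagonal cycles}\label{sect:GGP}

Let $G=\GL_{n+1}\times\GL_n\times\GL_1$, with $H=\GL_n$ embedded by $h\mapsto(h\oplus1,h,\det h)$. This is the local setting at a split prime for diagonal cycles on $U(n,1)\times U(n-1,1)$. The last factor accounts for the anticyclotomic tower; compare \cite[\S5.1.1]{Loe}. We have $X=\GL_{n+1}\times\GL_1$, with the action
\[ (x,d)\cdot(g_1,g_2,c)=\big((g_2\oplus1)^{-1}xg_1,\ dc/\det g_2\big). \]
Take $\bar B$ lower-triangular, and write elements of $T$ as $(a_1,\dots,a_{n+1};b_1,\dots,b_n;c)$.

Consider the minors of $x$ on the last $k$ columns. Let $D_k$ (for $k\le n$) use the rows $1,\dots,k$, and let $D'_k$ (for $k\le n+1$) use the rows $1,\dots,k-1,n+1$. The functions $D_k$, $D'_k$ and $d$ are $\bar B$-eigenfunctions, with weights
\[ \frac{a_{n+1}\cdots a_{n+2-k}}{b_1\cdots b_k},\qquad\frac{a_{n+1}\cdots a_{n+2-k}}{b_1\cdots b_{k-1}},\qquad\frac{c}{b_1\cdots b_n}. \]
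These weights form a basis of the characters of $T$. The functions $D'_{n+1}$ and $d$ never vanish.

If all the $D_k$ are non-zero, then $x$ lies in the open Bruhat cell, so $\bar N$ acts freely at $(x,d)$. The same holds if all the $D'_k$ are non-zero, after moving the last row to the top. So the stabiliser is trivial where no minor vanishes. As $\dim X=\dim\bar B$, this locus is the open orbit.

The orbits of codimension one are therefore open in the $2n$ divisors $D_k=0$ and $D'_k=0$, for $1\le k\le n$. At a point where exactly one minor vanishes, $\bar N$ still acts freely. The stabiliser has positive dimension and is killed by the other $2n+1$ weights. So it is the image of the cocharacter
\begin{align*}
 \theta_k&:\ a_{n+1-k}=b_k=c=t&&\text{if }D_k=0,\\
 \theta'_k&:\ a_{n+2-k}=b_k=c=t&&\text{if }D'_k=0,
\end{align*}
with all other entries equal to $1$. None of these lies in $\bT^0=\{c=1\}$. Thus for the anticyclotomic tower, and also for the full tower $\bT^0=1$, the optimal Euler factor is
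\[ \cE=\prod_{k=1}^n(1-\cT_{\theta_k})(1-\cT_{\theta'_k}). \]
In particular, $\cE$ times the ordinary projection of the diagonal cycle of hyperspecial level extends to an anticyclotomic Iwasawa class. For $n=1$ we obtain two factors, as in \eqref{eq:heegner}.

\subsection{A family with large generic stabiliser}

We prove Theorem \ref{thm:C}(iii). Let $W=\Qp^2$, and give $\mathcal V=W\oplus\Qp\oplus W^*$ the quadratic form $q(a,s,x)=x(a)+s^2$. Put $\langle v,v'\rangle=q(v+v')-q(v)-q(v')$. Let $G=\SO(\mathcal V)\times\GL_1$ act on
\[ X=\{(v,v')\in\mathcal V^2:q(v)=q(v')=0,\ \langle v,v'\rangle=1\} \]
by $(v,v')(g,c)=(cg^{-1}v,c^{-1}g^{-1}v')$. By Witt's theorem $X=H\backslash G$, where $H=\SO_2\times\SO_3$ is embedded as the graph of its projection to $C=\SO_2\cong\GL_1$.

Let $\bar Q$ be the stabiliser of $W$. Then $L=\GL(W)\times\GL_1$, and $\bar N$ is the pointwise stabiliser of $W$ in $\SO(\mathcal V)$. We use the tower $J\times C_r$, where $J$ is the parahoric with Levi part $\GL_2(\Zp)$, and $C_r=1+p^{r+2}\Zp$.

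Let $\pi\colon X\to W^*\times W^*$ be the $\bar N$-invariant map $(v,v')\mapsto(x,x')$ given by the last coordinates. We describe two kinds of fibre, using the fact that an element of $\SO(\mathcal V)$ fixing a hyperplane pointwise is trivial.

\begin{itemize}
 \item Suppose $x,x'$ are independent. Then $W+\Qp v+\Qp v'$ is a non-degenerate hyperplane, so by Witt's theorem the fibre is a single horosphere. These fibres make up the open $\bar Q$-orbit. The stabiliser of $(x,x')$ in $L$ surjects onto $C$. So (A) holds, but (B) fails for our tower.

 \item Suppose $x'=\lambda x$, with $x\ne0$ and $\lambda\ne0$. Then $v'-\lambda v$ lies in $W^\perp$, and its image $\sigma\in W^\perp/W=\Qp$ satisfies $\sigma^2=-\lambda$. Again $W+\Qp v+\Qp v'$ is a hyperplane. By Witt's theorem, two points of the fibre differ by an isometry fixing $W$ pointwise, and the determinant of this isometry is the ratio of their values of $\sigma$. So the horospheres of this kind are classified by $(x,\sigma)$.
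\end{itemize}

A point of the second kind, with $\sigma=1$, is $\xi=((0,0,x_0),(a_0,1,-x_0))$, where $x_0(a_0)=1$. The group $L$ acts by $(x,\sigma)(g,c)=(cg^{-1}x,c^{-1}\sigma)$. So these horospheres form a single $L$-orbit $Y'=(W^*\smallsetminus0)\times\Qp^\times$.

\begin{lemma}
 Every $f\in C_c^\infty(Y',\Zp)$ which is odd in $\sigma$, extended by zero to $Y$, is the transform of an element of $\cJ$.
\end{lemma}

\begin{proof}
 Write $v=(a,s,x)$ and $v'=(a',s',x')$. With $x$ and $x'$ held fixed, the differentials at $\xi$ of the three equations of $X$ are
 \[ x_0(da),\qquad-x_0(da')+2\,ds',\qquad-x_0(da)+x_0(da')+2\,ds. \]
 These are independent, so $\pi$ is a submersion at $\xi$. Choose an analytic section $\beta$ through $\xi$, over a small open compact neighbourhood $\Omega$ of $\pi(\xi)$. The map $\Omega\times\bar N\to X$, $(\omega,\bar n)\mapsto\beta(\omega)\bar n$, is an injective immersion of $7$-dimensional manifolds, and hence an open embedding.

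 Let $\varepsilon$ be the reflection $s\mapsto-s$ of $\mathcal V$. Then $\varepsilon\beta$ is another section of $\pi$, and we consider
 \[ w=j_\fN\big(\one_{\beta(\Omega)\fN}-\one_{\varepsilon\beta(\Omega)\fN}\big). \]
 Over independent pairs $(x,x')$ the two sections lie on the same horosphere, so their contributions to $Rw$ cancel. Over dependent pairs they have opposite values of $\sigma$. Thus $Rw=\one_O-\one_{\varepsilon O}$, where $O$ is the open compact neighbourhood of $(x_0,1)$ in $Y'$ cut out by $\beta(\Omega)$.

 Replacing $\Omega$ by its open compact subsets, we obtain the same function for each open compact subset of $O$. The $L$-translates of these functions span all the odd ones.
\end{proof}

Now put
\[ f_r(x,\sigma)=\one_{\Zp^2\smallsetminus p\Zp^2}(x)\,\big(\one_{C_r}(\sigma)-\one_{C_r}(-\sigma)\big). \]
This function is odd, is invariant under $L_r=\GL_2(\Zp)\times C_r$, and is non-zero modulo $p$. We also have $\Tr_{L_r/L_{r+1}}f_{r+1}=f_r$. By the lemma and Proposition \ref{prop:inj}(i), the $f_r$ define a non-zero element of $\varprojlim_r\cS_X(V_r)^{\ord}$. This proves Theorem \ref{thm:C}(iii).

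\begin{remark}
 The transform of this family vanishes on the open orbit. So the condition in Theorem \ref{thm:A} must involve all horospheres: for cycles and a general parabolic, failure of (B) at the generic point does not rule out a family. For a Borel subgroup it does, since the good points then form an open set.
\end{remark}

\begin{thebibliography}{Ros61}

\bibitem[BZ76]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976).

\bibitem[BD96]{BD} M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996).

\bibitem[BS64]{BS} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964).

\bibitem[BBJ20]{BBJ} R.~Boumasmoud, E.~H.~Brooks and D.~Jetchev, \emph{Vertical distribution relations for special cycles on unitary Shimura varieties}, Int. Math. Res. Not. (2020), no.~13, 3902--3926.

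\bibitem[Bri86]{Bri} M.~Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986).

\bibitem[CFL]{CFL} L.~Cai, Y.~Fan and S.~Lai, \emph{Euler systems and relative Satake isomorphism}, arXiv:2410.18392.

\bibitem[Eme10]{Eme} M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I}, Ast\'erisque \textbf{331} (2010).

\bibitem[Gro]{Gro} A.~Groutides, \emph{On Rankin--Selberg integral structures and Euler systems for $\GL_2\times\GL_2$}, arXiv:2407.01377.

\bibitem[Hau]{Hau} J.~Hauseux, \emph{Extensions entre s\'eries principales $p$-adiques et modulo $p$ de $G(F)$}, arXiv:1307.1818.

\bibitem[Hey]{Hey} C.~Heyer, \emph{The Geometrical Lemma for smooth representations in natural characteristic}, arXiv:2303.14721.

\bibitem[LS]{LS} D.~Liu and B.~Sun, \emph{Relative completed cohomologies and modular symbols}, arXiv:1709.05762.

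\bibitem[Loe21]{Loe} D.~Loeffler, \emph{Spherical varieties and norm relations in Iwasawa theory}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021); arXiv:1909.09997.

\bibitem[LRZ]{LRZ} D.~Loeffler, R.~Rockwood and S.~L.~Zerbes, \emph{Spherical varieties and $p$-adic families of cohomology classes}, arXiv:2106.16082.

\bibitem[Roc]{Roc} R.~Rockwood, \emph{Spherical varieties and non-ordinary families of cohomology classes}, arXiv:2204.07116.

\bibitem[Ros56]{Ros1} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956).

\bibitem[Ros61]{Ros2} M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961).

\bibitem[Sak08]{Sak} Y.~Sakellaridis, \emph{On the unramified spectrum of spherical varieties over $p$-adic fields}, Compos. Math. \textbf{144} (2008).

\bibitem[Sha]{Sha} S.~W.~A.~Shah, \emph{On constructing zeta elements for Shimura varieties}, preprint, 2024.

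\bibitem[Zha]{Zha} R.~Zhao, \emph{Special cycles on orthogonal Shimura varieties}, arXiv:2111.07475.

\end{thebibliography}

\end{document}
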